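\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bhs}[4]{{}_{#1}\phi_{#2}\!\left(\left.\begin{matrix}#3\\ #4\end{matrix}\,\right|p,p\right)}

\title{Higher spin boundary matrices as a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Mangazeev and Lu for the general boundary
$K$-matrix of the stochastic higher spin six vertex model. The reflection equation
forces the $K$-matrix to intertwine two pairs of $q$-difference operators. In two
explicit bases of factorized polynomials these pairs have the same bidiagonal
matrices, so the $K$-matrix sends one basis to the other. One application of the
$q$-Saalsch\"utz sum then produces the balanced ${}_4\phi_3$ generating function,
already in its stochastic normalization. The reflection equation is proved for every
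pair of spins, without fusion.
\end{abstract}

\section{Introduction}

Stochastic vertex models on a half-space are a source of exact results for open
exclusion processes and for KPZ growth near a wall \cite{BBCW,He}. Their boundary
weights are $K$-matrices, that is, solutions of the reflection equation
\cite{Che,Skl}. For the six vertex model the general $K$-matrix of spin $1/2$ was
found in \cite{dVG}. Higher spins can be reached recursively, by fusion \cite{MN,LBG}
or from linear intertwining relations \cite{DN}.

A closed formula for any spin is due to Mangazeev and Lu \cite{ML}. They reduce twelve
recurrence relations to two, and these to difference equations for a generating
function $F(u,v)$. They compute $F(u,0)$ by a chain of hypergeometric transformations,
guess from it a balanced ${}_4\phi_3$ series for $F(u,v)$, and confirm the guess by
contiguous relations inherited from very well-poised series. The normalization needs a
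further calculation. Other related results are Tsuboi's expression of triangular
$K$-matrices as functions of one coideal generator \cite{Tsu}, and the boundary weights
for generic spin of Gavrilova and Korotkikh \cite{GK}, who leave the comparison with
\cite{ML} open.

Here we derive the formula of \cite{ML} from one observation. Realize the spin $J/2$
module as polynomials of degree at most $J$. Then the $K$-matrix maps each of $J+1$
explicit products of linear factors to another such product. Nothing has to be guessed,
and no recurrence relations, contiguous relations or infinite series enter the general
case.

Several ingredients are known. Extracting two boundary symmetry generators from the
asymptotics of a double row monodromy matrix, and deducing the reflection equation from
uniqueness of an intertwiner, are standard methods \cite{DM,BK,AV}; we prove directly
the one case of uniqueness that we need. Our basis is a split basis of a Leonard pair
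in the sense of Terwilliger \cite{Ter}, whose classification of such pairs rests on
their bidiagonal form. The product form of this basis, and the reading of a summation
theorem as a change of basis, appear in Rosengren's work \cite{Ros}. What we add is
that the bidiagonal form is invariant under reflection of the spectral parameter, and
that this invariance yields the formula.

Section 2 fixes the model and states the result. In Section 3 we obtain two
intertwining relations, and in Section 4 we solve them. Section 5 shows that the
solution satisfies the reflection equation for all spins. The triangular cases are
written out in Section 6 and the general case in Section 7. Appendix A lists the
classical finite $q$-series identities that we use.

\section{The higher spin six vertex model and the reflection equation}

Let $q\ne0$ be a complex number which is not a root of unity. Throughout we write
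\[
p=q^2,\qquad X=x^2,\qquad Y=y^2,\qquad (a)_n=(a;p)_n .
\]
For a positive integer $J$ let $V_J$ be the space of polynomials in $z$ of degree at
most $J$. Matrix elements are defined by $Mz^l=\sum_jM_j^lz^j$. The covector
$\omega:f\mapsto f(1)$ sums the coefficients of $f$, and $M$ is called stochastic if
$\omega M=\omega$. On tensor products we use $\omega\otimes\omega$ in the same way. The
following operators act on $V_J$:
\begin{equation}
Tf(z)=f(pz),\qquad D=z^{-1}(1-T),\qquad E=z(1-p^{-J}T).
\end{equation}

The stochastic $R$-matrix on $V_I\otimes V_J$ is \cite{Man,KMMO,BM}
\begin{equation}
S_{I,J}(\lambda)_{i,j}^{i',j'}=\delta_{i+j,i'+j'}\sum_{m+n=i+j}
\Phi\Big(m-j\,\Big|\,m;\frac{q^{J-I}}{\lambda^2},\frac{q^{-I-J}}{\lambda^2}\Big)\,
\Phi\Big(n\,\Big|\,j';\frac{\lambda^2}{q^{I+J}},p^{-J}\Big),
\end{equation}
where $\Phi(j|l;a,b)$ vanishes unless $0\le j\le l$, and then equals
\begin{equation}
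\Phi(j|l;a,b)=\Big(\frac ba\Big)^j\,\frac{(a)_j\,(b/a)_{l-j}\,(p)_l}{(b)_l\,(p)_j\,(p)_{l-j}} .
\end{equation}
We write $S_{mn}$ for this matrix with its first and second factors placed in spaces
$m$ and $n$. By the papers just cited it is stochastic, and for any three weights it
satisfies the Yang--Baxter equation
\begin{equation}\label{YB}
S_{12}(x_1/x_2)S_{13}(x_1/x_3)S_{23}(x_2/x_3)=S_{23}(x_2/x_3)S_{13}(x_1/x_3)S_{12}(x_1/x_2).
\end{equation}
If one weight is $1$, it is the usual $L$-operator. As $2\times2$ matrices over
$\operatorname{End}V_J$, with $\xi=q^{1+J}\lambda^2$,
\begin{equation}\label{L}
S_{1,J}(\lambda)=\frac1{\xi-1}\begin{pmatrix}\xi-T&\xi E\\-D&\xi p^{-J}T-1\end{pmatrix},\qquad
S_{J,1}(\lambda)=\frac1{\xi-1}\begin{pmatrix}\xi-T&p^JE\\-\xi D&\xi T-p^J\end{pmatrix}T^{-1}.
\end{equation}

On $V_I\otimes V_J$, with $K_I$ acting in the first space and $K_J$ in the second, the
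reflection equation is
\begin{equation}\label{RE}
S_{12}(x/y)K_I(x)S_{21}(xy)K_J(y)=K_J(y)S_{12}(xy)K_I(x)S_{21}(x/y).
\end{equation}
We take the general boundary matrix of spin $1/2$ \cite{dVG} in the parametrization of
\cite{ML},
\begin{equation}\label{k}
\mathsf k(x)=\begin{pmatrix}\epsilon+(t_--t_+)X&\mu^{-1}t_-(X-X^{-1})\\
\mu t_+(X-X^{-1})&\epsilon+(t_--t_+)X^{-1}\end{pmatrix},
\qquad \epsilon=\frac{t_-}{q\nu}-q\nu t_+ ,
\end{equation}
where $\mu\nu\ne0$ and $(t_+,t_-)\ne(0,0)$. The parameters $\nu$ and $y$ are assumed
generic. All identities below are rational, so they persist wherever both sides are
defined.

\medskip
\noindent\textbf{Main result.} \emph{There are matrices $K_J(y)\in\operatorname{End}V_J$,
$J\ge1$, with the following properties.}

(i) \emph{They satisfy \eqref{RE} for all $I,J\ge1$, they are stochastic at $\mu=1$, and
$K_1$ is proportional to $\mathsf k$.}

(ii) \emph{Any matrix which solves \eqref{RE} in place of $K_J(y)$ for $I=1$,
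$K_I=\mathsf k$ and all $x$ is a multiple of $K_J(y)$.}

(iii) \emph{If $t_+t_-\ne0$ and $t^2=t_+/t_-$, then}
\begin{equation}\label{KN}
K_J(y)_j^l=(-1)^lp^j(\mu t)^{j-l}\frac{(p)_l}{(p^{-J})_l}\,N_{j,l},
\end{equation}
\emph{where the generating function $F(u,v)=\sum_{j,l=0}^JN_{j,l}u^jv^l$ is}
\begin{equation}\label{F}
\begin{aligned}
F(u,v)={}&\frac{(uvY^2/t^2)^J}{p^{J(J+1)}}\,
\frac{(Y^{-2},\,pt/u,\,pt/v)_J}{\big(-\nu q^{2-J}Y,\ q^{-J}Y/(\nu t^2)\big)_J}\\
&\times\bhs{4}{3}{p^{-J},\ -uv/p^{J+1},\ -\nu q^{2-J}Y,\ q^{-J}Y/(\nu t^2)}
{p^{-J}u/t,\ \ p^{-J}v/t,\ \ p^{1-J}Y^2}.
\end{aligned}
\end{equation}
\emph{Explicitly,}
\begin{equation}\label{N}
N_{j,l}=\sum_{k=0}^J\sum_{s=0}^{\min(j,l)}
\frac{(-1)^sq^{(k-2s)(k+1)}}{t^{j+l-2(k+s)}}\,
\frac{(p^{-J},Y^{-2})_k}{\big(p,\,-\frac{q^{-J}}{\nu Y},\,\frac{\nu t^2q^{2-J}}{Y}\big)_k}\,
\frac{(p^{k-J})_s\,(p^{-k})_{j-s}\,(p^{-k})_{l-s}}{(p)_s\,(p)_{j-s}\,(p)_{l-s}} .
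\end{equation}

(iv) \emph{If $t_+=0$ or $t_-=0$, then $K_J(y)_j^l$ is $\mu^{j-l}$ times the product
\eqref{upper} or \eqref{lower}, respectively.}

\medskip
These are the formulas of \cite[Sections 5 and 7]{ML}, where they are obtained from the
case $I=1$ of \eqref{RE}. Since $S$ conserves the total degree, the substitution
$K_j^l\mapsto\mu^{j-l}K_j^l$ in both spaces preserves \eqref{RE}. We therefore put
$\mu=1$ from now on.

\section{Intertwining relations for $K$-matrices}

Let $a$ label an auxiliary copy of $V_1$ with spectral parameter $w$. Consider a matrix
in this space which behaves for $w\to\infty$ as
\begin{equation}\label{M}
M(w)=\begin{pmatrix}w^2\alpha+O(1)&w^2\tau_-+O(1)\\ w^2\tau_++O(1)&\beta+O(w^{-2})\end{pmatrix}.
\end{equation}
Here $\tau_\pm$ are numbers, and the entries may be operators on spaces other than
$V_J$. By \eqref{L}, the leading terms of the entries of the two $L$-operators are
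\[
S_{1,J}(w/y)\sim\begin{pmatrix}1&E\\-q^{-1-J}Yw^{-2}D&p^{-J}T\end{pmatrix},\qquad
S_{J,1}(wy)\sim\begin{pmatrix}T^{-1}&q^{J-1}Y^{-1}w^{-2}ET^{-1}\\-DT^{-1}&1\end{pmatrix}.
\]
Multiplying and using $TE=pET$, we see that $S_{1,J}(w/y)M(w)S_{J,1}(wy)$ again has the
form \eqref{M}, with
\begin{equation}\label{rule}
\begin{aligned}
\alpha&\mapsto(\alpha-\tau_-D+\tau_+E)T^{-1},&\qquad \tau_-&\mapsto\tau_-,\\
\beta&\mapsto p^{-J}\beta T+q^{-1-J}(p\tau_+Y^{-1}E-\tau_-YD),&\tau_+&\mapsto p^{-J}\tau_+ .
\end{aligned}
\end{equation}
The matrix $\mathsf k(w)$ has $\alpha=t_--t_+$, $\beta=\epsilon$ and $\tau_\pm=t_\pm$.
Hence the leading diagonal coefficients of $U(w;y)=S_{1,J}(w/y)\mathsf k(w)S_{J,1}(wy)$
are
\begin{equation}\label{AB}
A_J=(t_--t_+-t_-D+t_+E)T^{-1},\qquad
B_J(y)=p^{-J}\epsilon T+q^{-1-J}(pt_+Y^{-1}E-t_-YD).
\end{equation}
For $I=1$ and $x=w$ the reflection equation says $U(w;y)K=KU(w;1/y)$. Every solution
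therefore satisfies
\begin{equation}\label{int}
A_JK=KA_J,\qquad B_J(y)K=KB_J(1/y).
\end{equation}

\section{Solution of the intertwining relations}

In this section we drop the index $J$ of $A$ and $B$. Put
\[
g(z)=t_-+t_+z,\qquad \rho=-\nu q^{2-J}.
\]
Written as difference operators, \eqref{AB} become
\begin{equation}\label{diff}
\begin{aligned}
Af(z)&=\Big(\frac{t_-}z-\frac{t_+z}{p^J}\Big)f(z)+\Big(1-\frac1z\Big)g(z)f(z/p),\\
q^{1+J}B(y)f(z)&=\Big(\frac{pt_+z}Y-\frac{t_-Y}z\Big)f(z)
+\Big(\frac Yz-\frac{p^{1-J}}\rho\Big)g(\rho z/Y)f(pz).
\end{aligned}
\end{equation}
For a parameter $r$ define the polynomials
\begin{equation}\label{f}
f_k(r)=f_k(z;r)=\prod_{i=0}^{k-1}g(rp^i)(z-p^i)\ \prod_{i=k}^{J-1}(z-rp^i),\qquad 0\le k\le J .
\end{equation}
For generic $r$ they form a basis of $V_J$, because $f_k$ vanishes at
$1,p,\dots,p^{k-1}$ but not at $p^k$. We claim that
\begin{align}
Af_k(r)&=\theta_kf_k(r)+(p^{-J}-p^{-k})f_{k+1}(r)\qquad\text{for every }r,\label{Af}\\
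q^{1+J}B(y)f_k(\rho Y)&=\theta_k^*f_k(\rho Y)+\gamma_kf_{k-1}(\rho Y),\label{Bf}
\end{align}
where
\begin{equation}\label{coef}
\theta_k=t_-p^{-k}-t_+p^{k-J},\quad
\theta^*_k=t_+\rho p^k-\frac{t_-}{\rho p^{k-1}},\quad
\gamma_k=\frac{1-p^k}{\rho p^{k-1}}\,g(\rho p^{k-1}Y)\,g(\rho p^{k-1}/Y).
\end{equation}
The undefined polynomials $f_{J+1}$ and $f_{-1}$ occur with coefficient zero.

To prove this, divide \eqref{diff} by $f=f_k$. The zeros of $f_k$ lie on two geometric
progressions, so the ratios telescope. With $r=\rho Y$ in the second line, we get
\begin{align*}
\frac{Af_k}{f_k}&=\frac{t_-}z-\frac{t_+z}{p^J}+\frac{(p^{-J}z-r)\,g(z)}z\cdot\frac{z-p^k}{z-rp^k},\\
\frac{q^{1+J}B(y)f_k}{f_k}&=\frac{pt_+z}Y-\frac{t_-Y}z
+\frac{(1-pz)\,g(\rho z/Y)}{\rho z}\cdot\frac{z-rp^{k-1}}{z-p^{k-1}} .
\end{align*}
In each line the poles at $z=0$ and $z=\infty$ cancel. The right-hand side is thus a
linear combination of $1$ and the last fraction, and the two coefficients are read off
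at the zero and at the pole of that fraction. The two fractions equal
$f_{k+1}/(g(rp^k)f_k)$ and $g(rp^{k-1})f_{k-1}/f_k$, which gives \eqref{Af} and
\eqref{Bf}.

\emph{The coefficients in \eqref{Af} and \eqref{Bf} are unchanged by $Y\mapsto1/Y$.}
So the pair $A,B(y)$ has the same matrices in the basis $f_k(\rho Y)$ as the pair
$A,B(1/y)$ has in the basis $f_k(\rho/Y)$. It follows that the operator defined by
\begin{equation}\label{K}
K_J(y)\,f_k(\rho/Y)=\kappa\,f_k(\rho Y),\quad 0\le k\le J,\qquad
\kappa=\frac{(\rho/Y)_J}{(\rho Y)_J},
\end{equation}
solves \eqref{int}. It is stochastic, since $f_0(1;r)=(r)_J$ and $f_k(1;r)=0$ for $k>0$.

This solution is unique up to a factor. Indeed, \eqref{Af} gives
\begin{equation}\label{P}
f_k(r)=P_k\,f_0(r),\qquad P_k=\prod_{i=0}^{k-1}\frac{A-\theta_i}{p^{-J}-p^{-i}},
\end{equation}
so an operator commuting with $A$ is determined by its value on $f_0(\rho/Y)$. For
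generic $\nu$ the numbers $\theta_k^*$ are distinct. By \eqref{Bf} and the second
relation in \eqref{int}, any solution must then send $f_0(\rho/Y)$ to a multiple of
$f_0(\rho Y)$. This proves (ii).

We now make \eqref{K} explicit. From \eqref{f},
\begin{equation}\label{ratio}
f_0(z;r)=z^J(r/z)_J,\qquad
\frac{f_k(z;r)}{f_0(z;r)}=\frac{(1/z)_k}{(r/z)_k}\prod_{i=0}^{k-1}g(rp^i).
\end{equation}
The $q$-Saalsch\"utz sum \eqref{Saal} with $a=Y^{-2}$, $b=1/z$, $c=\rho/(Yz)$ therefore
reads
\[
\kappa f_0(\rho Y)=\sum_{k=0}^Jc_k\,f_k(\rho/Y),\qquad
c_k=\frac{p^k\,(p^{-J},Y^{-2})_k}{\big(p,\ p^{1-J}/(\rho Y)\big)_k\ \prod_{i=0}^{k-1}g(\rho p^i/Y)} .
\]
In other words, $K_J(y)$ and $\sum_kc_kP_k$ agree on $f_0(\rho/Y)$. Both commute with
$A$, so they are equal. As $P_k$ does not depend on $r$, we conclude that
\begin{equation}\label{main}
K_J(y)=\sum_{k=0}^Jc_kP_k,\qquad\qquad
K_J(y)f_0(r)=\sum_{k=0}^Jc_k\,f_k(r)\quad\text{for every }r .
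\end{equation}
In particular $K_J(y)$ is rational in all parameters, and it is regular at $t_+=0$ and
at $t_-=0$. For $J=1$, with $\sigma=t_-Y+\epsilon-t_+/Y$, formula \eqref{main} gives
\[
\sigma K_1(y)(z-r)=\sigma\cdot(z-r)-(Y-Y^{-1})\,g(r)\,(z-1)=\mathsf k(y)(z-r).
\]
Hence $K_1=\mathsf k/\sigma$.

\section{The reflection equation for arbitrary weights}

Let $Z$ be the difference of the two sides of \eqref{RE} for the matrices \eqref{K}. To
finish the proof of (i) we must show that $Z=0$. By continuity we may assume
$t_+t_-\ne0$.

Let $A_{12}(x,y)$ and $B_{12}(x,y)$ be the leading diagonal coefficients of
\[
U_{12}(w;x,y)=S_{a1}(w/x)S_{a2}(w/y)\,\mathsf k_a(w)\,S_{2a}(wy)S_{1a}(wx).
\]
Applying \eqref{rule} twice, we find
\begin{equation}\label{AB12}
\begin{aligned}
A_{12}(x,y)&=(A_J-t_-D_1+p^{-J}t_+E_1)\,T_1^{-1},\\
B_{12}(x,y)&=p^{-I}B_J(y)\,T_1+q^{-1-I}(p^{1-J}t_+X^{-1}E_1-t_-XD_1).
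\end{aligned}
\end{equation}
Here $D_1,E_1,T_1$ act on $V_I$ and $A_J,B_J$ act on $V_J$. Define $U_{21}$, $A_{21}$
and $B_{21}$ by exchanging the roles of the two spaces. Two uses of \eqref{YB} give
$U_{12}(w;x,y)S_{12}(x/y)=S_{12}(x/y)U_{21}(w;y,x)$. From this and from \eqref{int} we
obtain, for $C=A$ and for $C=B$,
\[
C_{12}(x,y)S_{12}(x/y)=S_{12}(x/y)C_{21}(y,x),\qquad
C_{12}(x,y)K_J(y)=K_J(y)C_{12}(x,1/y),
\]
together with the same relations for the exchanged spaces. Moving $C_{12}(x,y)$ through
the four factors on either side of \eqref{RE} yields
\[
C_{12}(x,y)\,Z=Z\,C_{12}(1/x,1/y).
\]
All the factors are stochastic, so $(\omega\otimes\omega)Z=0$. Consequently
$(\omega\otimes\omega)WZ=0$ for every word $W$ in $A_{12}(x,y)$ and $B_{12}(x,y)$. Since
$Z$ is rational in $x$, it suffices to show that the covectors $(\omega\otimes\omega)W$
span $V_I^*\otimes V_J^*$ for all large $x$.

Let $\langle i|$ be the basis of $V_I^*$ dual to $z^i$, and let $G$ act on $V_I$ by
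$z^i\mapsto X^iz^i$. Conjugation by $G$ multiplies $E_1$ by $X$ and $D_1$ by $X^{-1}$.
So, as $x\to\infty$,
\begin{gather*}
(\omega\otimes\omega)G^{-1}\to\langle0|\otimes\omega,\qquad
X^{-1}GA_{12}G^{-1}\to\mathcal A=p^{-J}t_+E_1T_1^{-1},\\
GB_{12}G^{-1}=\mathcal B=p^{-I}B_J(y)T_1+q^{-1-I}(p^{1-J}t_+E_1-t_-D_1).
\end{gather*}
Spanning is an open condition. It is therefore enough to prove that the space
$\mathcal M$ generated from $\langle0|\otimes\omega$ by $\mathcal A$ and $\mathcal B$ is
all of $V_I^*\otimes V_J^*$.

Consider a covector $\langle i|\otimes\varphi$. The operator $\mathcal A$ lowers $i$ by
one, with a nonzero coefficient if $i>0$. The operator $\mathcal B$ has three terms.
One lowers $i$, one raises $i$ with a nonzero coefficient if $i<I$, and one keeps $i$
and replaces $\varphi$ by $p^{i-I}\varphi B_J(y)$. A path from $0$ to $I$ in $I+1$ steps
consists of $I$ raising steps and one level step. Hence
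\[
(\langle0|\otimes\varphi)\,\mathcal B^{I+1}\mathcal A^I
=c\,(1+p^{-1}+\dots+p^{-I})\,\langle0|\otimes\varphi B_J(y),\qquad c\ne0 .
\]
Thus $\mathcal M$ contains $\langle0|\otimes\omega B_J(y)^n$ for all $n\ge0$. Now
$\omega$ is proportional to the first element of the basis dual to $f_k(\rho Y)$, and
$\gamma_1,\dots,\gamma_J\ne0$ in \eqref{Bf}. So the covectors $\omega B_J(y)^n$ span
$V_J^*$, and $\mathcal M\supset\langle0|\otimes V_J^*$. Applying $\mathcal B$ repeatedly
gives $\mathcal M\supset\langle i|\otimes V_J^*$ for $i=1,\dots,I$. Therefore $Z=0$, and
(i) is proved.

\section{Triangular solutions}

If one of $t_\pm$ vanishes, the two relations \eqref{int} combine into a two-term
relation within each column of $K=K_J(y)$.

Let $t_+=0$ and put $a=-q^{-J}/\nu$. The $(j,l)$ entries of \eqref{int} give two
expressions for $(1-p^l)K_j^{l-1}$, namely
\[
(1-p^{l-j})K_j^l+p^{l-j-1}(1-p^{j+1})K_{j+1}^l
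=aYp^j(1-p^{l-j})K_j^l+Y^2(1-p^{j+1})K_{j+1}^l .
\]
Hence $K_j^l=K_0^l\,p^j(p^{-l},aY)_j/(p,p^{1-l}Y^2)_j$. The column sum is $1$, so
\eqref{Van} gives $K_0^l=(Y^{-2})_l/(a/Y)_l$. By \eqref{inv} the result is
\begin{equation}\label{upper}
K_J(y)_j^l=\Phi\Big(j\,\Big|\,l;\,-\frac{Y}{\nu q^J},\,-\frac1{\nu q^JY}\Big).
\end{equation}

Let $t_-=0$. The $(j+1,l)$ entries of \eqref{int} give two expressions for
$(1-p^{l-J})K_{j+1}^{l+1}$, namely
\[
p^{l-j}(1-p^{j-J})K_j^l+(1-p^{l-j-1})K_{j+1}^l
=\frac{1-p^{j-J}}{Y^2}K_j^l+\frac{\rho p^j}Y(1-p^{l-j-1})K_{j+1}^l .
\]
Starting from $K_{-1}^l=0$, we get $K_j^l=0$ for $j<l$, and the remaining entries are
determined by $K_l^l$. Normalizing with \eqref{Van} again, we obtain for $j\ge l$
\begin{equation}\label{lower}
K_J(y)_j^l=Y^{2(J-l)}\frac{(\rho p^l/Y)_{J-l}}{(\rho p^lY)_{J-l}}\cdot
p^{j-l}\frac{(p^{l-J},Y^{-2})_{j-l}}{(p,\ \rho p^l/Y)_{j-l}},\qquad\rho=-\nu q^{2-J}.
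\end{equation}
This proves (iv).

\section{The generating function in the non-degenerate case}

Let $t_+t_-\ne0$ and define $N_{j,l}$ by \eqref{KN}. By the $q$-binomial theorem
\eqref{bin},
\[
K_J(y)\,(-tvz/p^J)_J=\sum_{j,l}(-tv)^l\frac{(p^{-J})_l}{(p)_l}K_J(y)_j^l\,z^j=F(ptz,v).
\]
The polynomial $(-tvz/p^J)_J$ is a multiple of $f_0(z;r)$ with $r=-p/(tv)$. So
\eqref{main} is already a formula for $F$. Substituting \eqref{ratio} and $z=u/(pt)$, we
get
\begin{equation}\label{F2}
F(u,v)=\Big(\!-\frac{uv}{p^{J+1}}\Big)_{\!J}\
\bhs{4}{3}{p^{-J},\ \ Y^{-2},\ \ pt/u,\ \ pt/v}{-q^{-J}/(\nu Y),\ \ \nu t^2q^{2-J}/Y,\ \ -p^2/(uv)} .
\end{equation}
This is \eqref{F} with its terms listed in the opposite order. To see it, apply
\eqref{rev}, in which now $b_1b_2b_3=p^{3-J}t^2/(uvY^2)$.

Finally, by \eqref{inv}, the $k$-th term of \eqref{F2}, including the prefactor, equals
\[
t^{2k}q^{k(k+1)}\,
\frac{(p^{-J},Y^{-2})_k}{\big(p,\,-\frac{q^{-J}}{\nu Y},\,\frac{\nu t^2q^{2-J}}{Y}\big)_k}\,
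\Big(\frac u{tp^k}\Big)_{\!k}\Big(\frac v{tp^k}\Big)_{\!k}\Big(\!-\frac{uv}{p^{J+1}}\Big)_{\!J-k}.
\]
Expand the last three factors by \eqref{bin}, in powers of $u/t$, $v/t$ and
$-uv/p^{k+1}$ respectively. The powers $j-s$, $l-s$ and $s$ contribute to $u^jv^l$, and
summing over $k$ and $s$ gives \eqref{N}. This proves (iii) and completes the proof of
the main result.

\section{Conclusion}

The general higher spin $K$-matrix is the change of basis \eqref{K}. It exists because
the coefficients $\gamma_k$ in \eqref{coef} are symmetric under $y\mapsto1/y$, and the
${}_4\phi_3$ series of \cite{ML} is its expansion \eqref{main} as a polynomial in $A_J$.
Other properties can be read off in the same way. For example, \eqref{K} gives the
unitarity relation $K_J(y)K_J(1/y)=1$ at once.

We have treated only integer weights. It would be interesting to use \eqref{main} to
compare these matrices with the boundary weights of \cite{GK}, and to look for similar
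bases in higher rank.

\appendix
\section{Finite $q$-series identities}

We use the notation $(a)_n=\prod_{i=0}^{n-1}(1-ap^i)$,
$(a_1,\dots,a_m)_n=(a_1)_n\cdots(a_m)_n$ and
\[
\bhs{m+1}{m}{p^{-n},a_1,\dots,a_m}{b_1,\dots,b_m}
=\sum_{k=0}^n\frac{(p^{-n},a_1,\dots,a_m)_k}{(p,b_1,\dots,b_m)_k}\,p^k .
\]
The $q$-binomial, $q$-Vandermonde and $q$-Saalsch\"utz sums are
\cite[(II.4), (II.6), (II.12)]{GR}
\begin{gather}
\sum_{k=0}^n\frac{(p^{-n})_k}{(p)_k}\,z^k=(zp^{-n})_n,\label{bin}\\
\bhs{2}{1}{p^{-n},\ a}{c}=a^n\frac{(c/a)_n}{(c)_n},\label{Van}\\
\bhs{3}{2}{p^{-n},\ a,\ b}{c,\ p^{1-n}ab/c}=\frac{(c/a,\,c/b)_n}{(c,\,c/(ab))_n}.\label{Saal}
\end{gather}
Reading a product backwards gives
\begin{equation}\label{inv}
(a)_n=(-a)^np^{n(n-1)/2}(p^{1-n}/a)_n .
\end{equation}
Write $\tilde a=p^{1-n}/a$. If $b_1b_2b_3=p^{1-n}a_1a_2a_3$, then replacing $k$ by $n-k$
in the sum and using \eqref{inv} gives
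\begin{equation}\label{rev}
\bhs{4}{3}{p^{-n},a_1,a_2,a_3}{b_1,b_2,b_3}
=\frac{p^{-2n(n-1)}}{(b_1b_2b_3)^n}\,
\frac{(a_1,a_2,a_3)_n}{(\tilde b_1,\tilde b_2,\tilde b_3)_n}\
\bhs{4}{3}{p^{-n},\tilde b_1,\tilde b_2,\tilde b_3}{\tilde a_1,\tilde a_2,\tilde a_3}.
\end{equation}

\end{document}
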